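\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\h}{h}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\pg}{\mathfrak{p}_{\mathfrak{g}}}
\newcommand{\ug}{\mathfrak{u}_{\mathfrak{g}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
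\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of Morozov's Theorem\\ in separably good characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a reductive group over an algebraically closed field whose characteristic $p>0$ is separably good for $G$. We give a short proof that if a subalgebra $\fu$ of $\Lie(G)$ is the $p$-radical of its normaliser, then this normaliser is the optimal parabolic subalgebra of $\fu$. M.~Jeannin obtained this analogue of Morozov's Theorem for $p$ larger than the Coxeter number, and for smaller $p$ under a saturation hypothesis, which we do not need. Under the standard hypotheses, A.~Premet and D.~I.~Stewart deduced that the normaliser is parabolic from their classification of maximal subalgebras. The present proof is the same for all types. It combines a convexity argument with the existence of a Springer isomorphism.
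\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a connected reductive $k$-group, with restricted Lie algebra $\fg$. An element $x\in\fg$ is $p$-nilpotent if some iterate of the $p$-power map kills it, and a Lie subalgebra is $p$-nil if it consists of such elements. We write:
\begin{itemize}
\item $N_{\fg}(V)$ and $N_G(V)$ for the normalisers of a subspace $V\subseteq\fg$. The second is a closed subgroup scheme of $G$, not always smooth, and the first is its Lie algebra;
\item $\rad_p(\fh)$ for the $p$-radical of a restricted subalgebra $\fh$, that is, its largest $p$-nil $p$-ideal;
\item $\Rad_U(H)$ for the unipotent radical of a smooth connected subgroup $H\subseteq G$.
\end{itemize}

In characteristic $0$, a theorem of V.~Morozov says that a subalgebra of a semisimple Lie algebra has a parabolic normaliser if it is the set of nilpotent elements in the radical of that normaliser \cite[VIII, \S10, Th.~2]{Bou}. The analogue in characteristic $p$ formulated by M.~Jeannin \cite[Statement 1.4]{J} involves two constructions of parabolic subgroups.
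\begin{enumerate}
\item A subspace $V\subseteq\fg$ is \emph{unstable} if some cocharacter of $G$ contracts it to $0$. The cocharacters $\lambda_V$ that do so fastest all define the same parabolic subgroup $P_G(\lambda_V)$, called \emph{optimal}, whose Lie algebra is written $\pg(\lambda_V)$. See Section \ref{construction} for the details, and Remark \ref{convention} for a comparison with the wording of \cite{J}.
\item A smooth connected unipotent subgroup $U\subseteq G$ gives an increasing tower $U_0=U$, $U_{i+1}=\Rad_U(N_G(U_i)^0_{\red})$. We write $P_G(U)$ for the eventual value of $N_G(U_i)^0_{\red}$ and $\pg(U)$ for its Lie algebra. This group is parabolic by the Veisfeiler--Borel--Tits Theorem \cite{BT}, a fact we shall not use.
\end{enumerate}

Separably good primes and Springer isomorphisms are recalled in Section \ref{context}. Our aim is to prove the following.

\begin{theorem}[Morozov's Theorem in separably good characteristics]\label{main}
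Assume that $p$ is separably good for $G$. Let $\fu\subseteq\fg$ be a Lie subalgebra such that $\fu=\rad_p(N_{\fg}(\fu))$. Then $\fu$ is unstable and:
\begin{enumerate}
\item the subalgebra $N_{\fg}(\fu)$ is parabolic. More precisely, $N_G(\fu)=P_G(\lambda_{\fu})$ as group schemes;
\item for every Springer isomorphism $\phi$, the image $U:=\phi(\fu)$ is the unipotent radical of $P_G(\lambda_{\fu})$. It satisfies $\Lie(U)=\fu$ and $P_G(U)=P_G(\lambda_{\fu})$. In particular
\[N_{\fg}(\fu)=\pg(\lambda_{\fu})=\pg(U).\]
\end{enumerate}
\end{theorem}

The earlier results known to us are these.
\begin{itemize}
\item The fact that $N_{\fg}(\fu)$ is parabolic follows from work of V.~Balaji, P.~Deligne and A.~J.~Parameswaran \cite[4.7]{BDP} when $p$ exceeds the Coxeter number $\h(G)$ and $G$ has an almost faithful representation of low height.
\item A.~Premet and D.~I.~Stewart prove the same fact under the standard hypotheses \cite[Corollary 1.4]{PS}, which imply that $p$ is separably good. For exceptional groups they rely on the classification of maximal subalgebras carried out in \cite{P17} and \cite{PS}.
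\item M.~Jeannin proves Theorem \ref{main} for $p>\h(G)$, with $\phi$ the exponential map \cite[Theorem 5.1]{J}. For separably good $p$ she proves it, with $U$ the group $J_{\fu}$ generated by $\phi(\fu)$, under the extra hypothesis that $N_G(\fu)$ is $\phi$-infinitesimally saturated \cite[Theorem 6.1]{J}. Her proofs are uniform. They integrate $\fu$ to a subgroup, control the non-smoothness of $N_G(\fu)$ by the structure theorems for infinitesimally saturated group schemes of \cite{BDP} and \cite{J2}, and then apply the Veisfeiler--Borel--Tits Theorem.
\end{itemize}

Theorem \ref{main} contains both theorems of \cite{J}, and our proof uses none of the results just listed. By the uniqueness of the optimal parabolic subgroup, the $k$-points of $N_G(\fu)$ lie in $P_G(\lambda_{\fu})$. The difficulty, isolated in \cite[Theorem 1.6 and Lemma 4.5]{J}, is that this does not bound $N_{\fg}(\fu)$ unless $N_G(\fu)$ is known to be smooth. We prove the bound directly, for any unstable subspace.

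\begin{theorem}\label{key}
Assume that $p$ is separably good for $G$. Every unstable subspace $V\subseteq\fg$ satisfies $N_{\fg}(V)\subseteq\pg(\lambda_V)$.
\end{theorem}

The idea is to pass from normalisers to centralisers. Grade $\fg$ by $\lambda_V$. If $x$ normalises $V$ and its lowest component $y$ has negative degree, then $y$ \emph{centralises} the lowest component of $V$. A Springer isomorphism respects centralisers for formal reasons, so the group element $\phi(y)$ centralises that component too. Optimality then puts $\phi(y)$ in $P_G(\lambda_V)$, although it is a nontrivial element of the opposite unipotent radical.

Several ingredients of this argument are borrowed. Optimal cocharacters are due to G.~R.~Kempf \cite{K} and G.~Rousseau \cite{Rou}. They were attached to subsets by W.~H.~Hesselink \cite{Hes} and applied to Lie subalgebras by G.~McNinch \cite{M}. Lemma \ref{rigid} merges Kempf's uniqueness argument with the known principle that optimality can be read on the lowest component \cite{Kir,Ness,RR}. That Springer isomorphisms preserve scheme-theoretic centralisers is well known, see for instance \cite{MT}. For $\dim V=1$ and under the standard hypotheses, Theorem \ref{key} follows from \cite[Theorem 2.3]{P03}. The last step of the proof, based on Engel's Theorem, is that of \cite[Corollary 1.4]{PS} and \cite[Lemma 4.5]{J}. What we believe to be new is Theorem \ref{key} in arbitrary dimension and the resulting proof of Theorem \ref{main}.

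Section \ref{prereq} states the results we take from the literature. Section \ref{HMKR} constructs the optimal parabolic subgroup and proves Theorem \ref{key}. Section \ref{morozov} deduces Theorem \ref{main} and its corollaries.

\section{Prerequisites}\label{prereq}

\subsection{Context}\label{context}

The prime $p$ is \emph{good} for $G$ if it divides no coefficient of the highest root of any irreducible component of the root system. It is \emph{separably good} if, in addition, the simply connected cover $G^{\mathrm{sc}}\to[G,G]$ is separable \cite[Definition 2.2]{PeS}. Very good primes, and in particular primes $p>\h(G)$, are separably good. \emph{From now on $p$ is separably good for $G$.}

Let $\cN\subseteq\fg$ and $\cV\subseteq G$ be the reduced closed subvarieties of $p$-nilpotent and of unipotent elements. The assumption on $p$ is used only through the following classical result.

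\begin{theorem}[Springer]\label{springer}
There is a $G$-equivariant isomorphism of varieties $\phi:\cN\to\cV$.
\end{theorem}

Any such $\phi$ is called a \emph{Springer isomorphism}. See \cite{Spr} and \cite[\S9.3]{BR} for simply connected groups, and \cite[\S1.1]{Sob} for the formulation with separably good primes. The reductive case follows from the simply connected one, because the separable central isogeny $G^{\mathrm{sc}}\to[G,G]$ identifies the varieties $\cN$ and $\cV$ of $G^{\mathrm{sc}}$ with those of $G$. For $p>\h(G)$ the exponential map used in \cite{J} is a Springer isomorphism \cite[Part II, Lecture 2, Theorem 3]{Ser}.

\subsection{Parabolic subalgebras}

A \emph{rational cocharacter} of $G$ is a fraction $\lambda=\lambda_0/n$, where $\lambda_0:\mathbb{G}_m\to G$ is a cocharacter and $n$ is a positive integer. Its conjugate by $g\in G(k)$ is written $g\cdot\lambda$. It defines a Lie algebra grading $\fg=\bigoplus_{r\in\mathbb{Q}}\fg(\lambda,r)$, in which $\fg(\lambda,r)$ is the subspace of weight $nr$ for $\lambda_0$. We write $\fg(\lambda,\geq r)$ and $\fg(\lambda,>r)$ for the sums of the components of degree $\geq r$ and $>r$. A \emph{limit along $\lambda$} is a limit under the action of $\lambda_0(t)$ as $t\to0$.

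We use the following standard facts, valid in every characteristic.
\begin{enumerate}
\item[(F1)] The elements of $G$ that have a limit along $\lambda$, for the conjugation action, form a parabolic subgroup $P_G(\lambda)$. Those with limit $1$ form its unipotent radical $U_G(\lambda)$. The centraliser $C_G(\lambda)$ is connected and reductive. The Lie algebras of these three groups are
\[\pg(\lambda)=\fg(\lambda,\geq0),\qquad \ug(\lambda)=\fg(\lambda,>0),\qquad \fg(\lambda,0).\]
The group $P_G(\lambda)$ stabilises every $\fg(\lambda,\geq r)$ and every $\fg(\lambda,>r)$, and it meets $U_G(-\lambda)$ trivially. See \cite[\S2.1]{CGP} and \cite[\S2]{K}.
\item[(F2)] A parabolic subgroup is its own normaliser, and its maximal tori are conjugate in it. Any two parabolic subgroups contain a common maximal torus of $G$. See \cite[11.3, 11.16, 14.13]{Bor}.
\item[(F3)] A $p$-nilpotent element of the Lie algebra of a connected reductive group $L$ lies in the Lie algebra of the unipotent radical of a Borel subgroup \cite[14.25, 14.26]{Bor}. Hence it has only positive weights for some cocharacter of $L$.
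\item[(F4)] A $p$-nil subalgebra of $\fg$ is nilpotent, by Engel's Theorem. In a nonzero nilpotent Lie algebra there is an ideal of codimension $1$, and every proper subalgebra is strictly smaller than its normaliser.
\end{enumerate}

\subsection{Springer isomorphisms and centralisers}

\begin{lemma}\label{phi}
Let $\phi$ be a Springer isomorphism. Then:
\begin{enumerate}
\item $\phi(0)=1$, and $\phi(\ug(\lambda))=U_G(\lambda)$ for every rational cocharacter $\lambda$;
\item if $y\in\cN$ and $v\in\fg$ satisfy $[y,v]=0$, then $\Ad(\phi(y))v=v$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The element $\phi(0)$ is unipotent and central in $G$, so it is $1$. Now $\ug(\lambda)$ is the set of points of $\cN$ with limit $0$ along $\lambda$, and $U_G(\lambda)$ is the set of points of $\cV$ with limit $1$. The equivariant isomorphism $\phi$ maps the first set onto the second.

2. Consider the orbit maps $a:G\to\cN$, $g\mapsto\Ad(g)y$, and $c:G\to G$, $g\mapsto g\phi(y)g^{-1}$. Equivariance says that $c=\phi\circ a$. In $T_y\cN\subseteq\fg$ we have $da_1(v)=[v,y]=0$, so $dc_1(v)=0$ by the chain rule. The right translate of $dc_1(v)$ by $\phi(y)^{-1}$ is $v-\Ad(\phi(y))v$.
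\end{proof}

\section{The optimal parabolic subgroup}\label{HMKR}

\subsection{Construction}\label{construction}

Choose a maximal torus of $G$ and a positive definite integral quadratic form on its cocharacter lattice, invariant under the Weyl group. This gives a conjugation-invariant length $\|\lambda\|$ on all rational cocharacters of $G$ \cite[\S2]{K}. For each maximal torus $T$ it extends to a Euclidean norm on $X_*(T)\otimes\mathbb{R}$.

\begin{defn}\label{optimal}
A rational cocharacter $\lambda$ \emph{destabilises} a subspace $V\subseteq\fg$ if $V\subseteq\fg(\lambda,\geq1)$. The subspace is \emph{unstable} if such a $\lambda$ exists. A destabilising $\lambda$ of least length is \emph{optimal} for $V$.
\end{defn}

The optimal cocharacter of $V=0$ is $0$. For $V\neq0$ this is, up to scaling, Kempf's notion for a basis $x\in\fg^{\oplus d}$ of $V$ and the closed subset $\{0\}$. Indeed, if a cocharacter $\lambda$ contracts $x$ to $0$, and $m(\lambda)$ is the order of vanishing of $t\mapsto\lambda(t)x$, then $\lambda$ maximises $m(\lambda)/\|\lambda\|$ exactly when $\lambda/m(\lambda)$ is optimal.

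For a maximal torus $T$, let $\Omega_T(V)$ be the set of weights $\chi$ of $T$ in $\fg$ such that $V$ has a nonzero projection to the weight space $\fg_\chi$. An element $\nu\in X_*(T)\otimes\mathbb{Q}$ destabilises $V$ if and only if
\begin{equation}\label{poly}
\langle\chi,\nu\rangle\geq1\quad\text{for all }\chi\in\Omega_T(V).
\end{equation}

\begin{lemma}[Kempf]\label{exist}
Every unstable subspace $V$ has an optimal rational cocharacter.
\end{lemma}

\begin{proof}
Fix $T$. If the real polyhedron \eqref{poly} is not empty, it has a point nearest to $0$. This point is rational, because it is the orthogonal projection of $0$ to the rational affine subspace defined by the constraints that are equalities there. Every rational cocharacter is conjugate to one of $T$. We therefore have to minimise the length over the rational points of the polyhedra attached to the subspaces $\Ad(g)V$, for $g\in G(k)$. There are finitely many such polyhedra, since $T$ has finitely many weights in $\fg$.
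\end{proof}

The next lemma is Kempf's uniqueness statement, with terms of higher degree allowed.

\begin{lemma}\label{rigid}
Let $\lambda$ be optimal for $V$, and let $\mu$ be a rational cocharacter such that
\[\|\mu\|=\|\lambda\|\qquad\text{and}\qquad V\subseteq\fg(\mu,\geq1)+\fg(\lambda,>1).\]
Then $P_G(\mu)=P_G(\lambda)$. If moreover $\mu=g\cdot\lambda$ with $g\in G(k)$, then $g\in P_G(\lambda)$.
\end{lemma}

\begin{proof}
By (F2) there is a maximal torus $T\subseteq P_G(\lambda)\cap P_G(\mu)$. By (F1), neither the hypotheses nor the conclusion of the first assertion change if we conjugate $\lambda$ by an element of $P_G(\lambda)$ and $\mu$ by an element of $P_G(\mu)$. So we may assume that both lie in $X_*(T)\otimes\mathbb{Q}$.

Let $\chi\in\Omega_T(V)$. Then $\langle\chi,\lambda\rangle\geq1$, and if equality holds the hypothesis on $V$ gives $\langle\chi,\mu\rangle\geq1$. Hence $\nu:=(1-\varepsilon)\lambda+\varepsilon\mu$ satisfies \eqref{poly} for a small enough rational $\varepsilon\in(0,1)$. As $\lambda$ is optimal,
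\[\|\lambda\|^2\leq\|\nu\|^2=\|\lambda\|^2-\varepsilon(1-\varepsilon)\|\lambda-\mu\|^2,\]
so $\lambda=\mu$. This proves the first assertion. The second follows, since $P_G(g\cdot\lambda)=gP_G(\lambda)g^{-1}$ and $P_G(\lambda)$ is its own normaliser.
\end{proof}

Let $\lambda_V$ denote any optimal rational cocharacter of an unstable subspace $V$. By Lemma \ref{rigid} the group $P_G(\lambda_V)$ does not depend on this choice. If $g\in G(k)$ normalises $V$, then $g\cdot\lambda_V$ destabilises $V$, so the same lemma gives
\begin{equation}\label{points}
N_G(V)(k)\subseteq P_G(\lambda_V)(k).
\end{equation}

\subsection{Proof of Theorem \ref{key}}

\begin{proof}[Proof of Theorem \ref{key}]
Put $\lambda=\lambda_V$ and grade $\fg$ by $\lambda$. Suppose that some $x\in N_{\fg}(V)$ is not in $\pg(\lambda)$. Its lowest nonzero component $y$ then has degree $s<0$.

Let $v\in V$, and write $v=v_1+v'$ with $v_1\in\fg(\lambda,1)$ and $v'\in\fg(\lambda,>1)$. The component of $[x,v]$ of degree $s+1$ is $[y,v_1]$. But $[x,v]\in V\subseteq\fg(\lambda,\geq1)$ and $s+1<1$. Therefore
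\[[y,v_1]=0.\]

Let $\phi$ be a Springer isomorphism. As $y$ is a nonzero element of $\ug(-\lambda)$, Lemma \ref{phi} shows that $g:=\phi(y)$ is a nontrivial element of $U_G(-\lambda)$, and that
\[v_1=\Ad(g)v_1\in\fg(g\cdot\lambda,1).\]
This holds for every $v\in V$, so $V\subseteq\fg(g\cdot\lambda,\geq1)+\fg(\lambda,>1)$. By Lemma \ref{rigid} we get $g\in P_G(\lambda)$. This contradicts $P_G(\lambda)\cap U_G(-\lambda)=1$.
\end{proof}

\section{Morozov's Theorem and its corollaries in separably good characteristics}\label{morozov}

Besides Theorem \ref{main}, we prove two corollaries. The first is a Borel--Tits Theorem for Lie algebras, known under the standard hypotheses from \cite[Corollary 1.3]{PS}.

\begin{corollary}\label{corBT}
Let $\fh\subseteq\fg$ be a Lie subalgebra and let $\fu$ be a $p$-nil ideal of $\fh$. There is a parabolic subgroup $P\subseteq G$ with $\fh\subseteq\Lie(P)$ and $\fu\subseteq\Lie(\Rad_U(P))$.
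\end{corollary}

The second should be compared with \cite[Corollaries 6.2--6.5]{J} and, for its last point, with \cite[Theorem 1.1]{P17}.

\begin{corollary}\label{cors}
The following hold.
\begin{enumerate}
\item The conclusions of Theorem \ref{main} are true for any Lie subalgebra $\fu$ which is the set of $p$-nilpotent elements of the solvable radical of $N_{\fg}(\fu)$.
\item Let $\fu_0$ be a restricted $p$-nil subalgebra and put $\fu_{i+1}=\rad_p(N_{\fg}(\fu_i))$. This sequence becomes constant, and its limit satisfies $N_{\fg}(\fu_\infty)=\pg(\lambda_{\fu_\infty})$.
\item A maximal proper restricted subalgebra $\fq\subset\fg$ with $\rad_p(\fq)\neq0$ is parabolic.
\end{enumerate}
\end{corollary}

\subsection{Proof of Theorem \ref{main}}

The next lemma is a case of a theorem of P.~Levy, G.~McNinch and D.~Testerman \cite{LMT}. We need not quote that theorem, since the lemma follows from Theorem \ref{key} by an induction similar to the one in \cite[Lemma 2.2]{P17}.

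\begin{lemma}\label{nil}
Every $p$-nil subalgebra $\fu\subseteq\fg$ is unstable.
\end{lemma}

\begin{proof}
We argue by induction on $\dim\fu$, the case $\fu=0$ being clear. By (F4) we can write $\fu=\fv\oplus kx$ with $\fv$ an ideal. By induction $\fv$ is unstable. Put $\lambda=\lambda_{\fv}$. Theorem \ref{key} gives $x\in\pg(\lambda)$, so
\[\fu\subseteq kx_0+\ug(\lambda),\]
where $x_0$ is the component of $x$ in $\fg(\lambda,0)$. This component is the limit of $x$ along $\lambda$, so it lies in the closed set $\cN$. By (F3) there is a cocharacter $\mu$ of $C_G(\lambda)$ with $x_0\in\fg(\mu,\geq1)$.

As $\lambda$ is central in $C_G(\lambda)$, both $\lambda$ and $\mu$ are rational cocharacters of one maximal torus, and we can form $\nu=n\lambda+\mu$. For every integer $n$ we have $x_0\in\fg(\nu,\geq1)$, and for large $n$ we have $\ug(\lambda)\subseteq\fg(\nu,\geq1)$. Then $\nu$ destabilises $\fu$.
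\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\fq=N_{\fg}(\fu)$. We shall only use that $\fu$ is a $p$-nil subalgebra containing $\rad_p(\fq)$. By Lemma \ref{nil} it is unstable. Put $\lambda=\lambda_{\fu}$ and $P=P_G(\lambda)$. Then $\fu\subseteq\ug(\lambda)$ by definition, and $\fq\subseteq\pg(\lambda)$ by Theorem \ref{key}.

1. Since $\ug(\lambda)$ is a $p$-nil $p$-ideal of $\pg(\lambda)$, the intersection $\fq\cap\ug(\lambda)$ is a $p$-nil $p$-ideal of $\fq$. It is therefore contained in $\fu$. In other words, $\fu$ is its own normaliser in $\ug(\lambda)$, and (F4) gives
\[\fu=\ug(\lambda).\]
Consequently $P\subseteq N_G(\fu)$ and $\fq=\pg(\lambda)$. The inequalities
\[\dim P\leq\dim N_G(\fu)\leq\dim\fq=\dim P\]
show that $N_G(\fu)$ is smooth. By \eqref{points} it has the same $k$-points as $P$, so $N_G(\fu)=P$.

2. By Lemma \ref{phi} we have $U=\phi(\ug(\lambda))=U_G(\lambda)$. This is the unipotent radical of $P$, and its Lie algebra is $\fu$. The group $P$ normalises $U$. Conversely, an element of $G(k)$ that normalises $U$ normalises $\fu$, so it lies in $P$. Hence $N_G(U)^0_{\red}=P$. The tower attached to $U$ is therefore constant, and $P_G(U)=P$.
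\end{proof}

\subsection{Proofs of Corollaries \ref{corBT} and \ref{cors}}

\begin{proof}[Proof of Corollary \ref{corBT}]
By Lemma \ref{nil} and Theorem \ref{key} we can take $P=P_G(\lambda_{\fu})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cors}]
1. Such a subalgebra is $p$-nil. It contains $\rad_p(N_{\fg}(\fu))$, which is a solvable ideal made of $p$-nilpotent elements. The proof of Theorem \ref{main} used nothing else.

2. Each $\fu_i$ is a $p$-nil $p$-ideal of its normaliser, so $\fu_i\subseteq\fu_{i+1}$. The sequence thus becomes constant, and Theorem \ref{main} applies to its limit.

3. Apply Corollary \ref{corBT} to the ideal $\rad_p(\fq)$ of $\fq$. The resulting $P$ has a nontrivial unipotent radical, so $\Lie(P)\neq\fg$. By maximality $\fq=\Lie(P)$.
\end{proof}

\subsection{Remarks on the statement}

The two remarks below are not used in the proofs.

\begin{remark}
Some condition on $p$ is needed. For $G=\PGL_2$ and $p=2$, the two root spaces span the $p$-radical of $\fg$, which is not unstable. In type $E_8$ with $p=5$, A.~Premet constructs a maximal subalgebra with nonzero nilradical which is not parabolic \cite{P17}.
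\end{remark}

\begin{remark}\label{convention}
In \cite[\S4.1]{J}, optimality is phrased in terms of a basis $x$ of $\fu$ and the boundary $S=\overline{Gx}\setminus Gx$ of its orbit. The optimal cocharacter is then taken to contract $x$ to $0$ \cite[Lemma 4.3]{J}, and the later arguments rely on this. A cocharacter which maximises the ratio considered there and contracts $x$ to $0$ also maximises $m(\lambda)/\|\lambda\|$. It therefore defines the same parabolic subgroup as Definition \ref{optimal}.

Contraction to $0$ has to be part of the definition, for otherwise the equality $N_{\fg}(\fu)=\pg(\lambda_{\fu})$ fails. Take $G=\SL_4$, with diagonal torus $T$ and upper triangular subgroup $B$. Let $\fu=\Lie(\Rad_U(B))$, whose normaliser is $\Lie(B)$, and view $x$ as the inclusion $\fu\to\fg$. Up to conjugacy by $B$, the cocharacters along which $x$ has a limit are those of $T$ on which the simple roots take values $a_1,a_2,a_3\geq0$.
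\begin{itemize}
\item The order of vanishing written in \cite[\S4.1]{J} is the least nonzero $a_i$. Its ratio to the length is largest on the rays of the first and third fundamental coweights.
\item Kempf's order of contact with $S$ is $a_1+a_2+a_3$. It is at least this, because $S$ meets $\overline{Tx}\cong\mathbb{A}^3$ in the three coordinate planes. For the converse, let $e$ be the sum of the simple root vectors. Every $\psi\in S$ is conjugate to a non-invertible element of $\overline{Bx}\subseteq\End(\fu)$, so $\psi(e)^3=0$, while the corner entry of $\psi(e)^3$ restricts on $\overline{Tx}$ to the product of the coordinates. The ratio is now largest on the ray of the highest coroot.
\end{itemize}
None of these rays defines $B$.
\end{remark}

\end{document}
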